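\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\bt}{b_1^{(2)}}
\newcommand{\T}{\mathcal{T}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Bi-orders on groups built on a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muliarchyk showed that a free product of two non-trivial bi-orderable groups has no isolated bi-order. We prove the same for every bi-orderable group obtained from such a free product by finitely many graph of groups constructions whose edge groups have vanishing first $L^2$-Betti number. The other vertex groups are arbitrary, and the conclusion persists in a direct product with any bi-orderable group. In particular, the space of bi-orders of a non-cyclic limit group is a Cantor set.
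\end{abstract}

\section{Introduction}

A \emph{bi-order} on a group $G$ is a total order invariant under multiplication on both sides. The bi-orders form a compact, totally disconnected space $\BO(G)$, introduced by Sikora \cite{Si}. A bi-order is \emph{isolated} in this space when some finite set of positive elements is positive for no other bi-order. If $G$ is countable and bi-orderable and there are no isolated points, then $\BO(G)$ is a Cantor set.

Isolated bi-orders occur, for example, on Thompson's group $F$ \cite{NR}. They do not occur on $\Z^n$ for $n\ge2$ \cite{Si}, on non-cyclic finitely generated nilpotent groups \cite{WM}, or on the free group of rank two \cite{DM}. Muliarchyk \cite{Mu} excluded them for all non-trivial free products, which is the analogue of a theorem of Rivas \cite{Ri} on left orders. The theorem of Rivas has been extended to cyclic amalgams and cyclic HNN extensions of free groups by Alonso, Brum and Rivas \cite{ABR,AB}. Here we extend Muliarchyk's theorem to hierarchies of splittings of any finite length.

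Write $\bt$ for the first $L^2$-Betti number. It vanishes for amenable groups, and in particular for abelian ones. We say that $G$ is \emph{built on a free product} if it has subgroups
\[
G_0\le G_1\le\dots\le G_n=G,\qquad n\ge0,
\]
with the following properties.
\begin{itemize}
\item $G_0=A_1*A_2$, where $A_1$ and $A_2$ are non-trivial.
\item For $k\ge1$, the group $G_k$ is the fundamental group of a finite graph of groups in which $G_{k-1}$ is a vertex group and every edge group $E$ has $\bt(E)=0$.
\end{itemize}
Nothing is asked of the other vertex groups, and no group needs to be countable.

\begin{theorem}\label{main}
A bi-orderable group that is built on a free product has no isolated bi-order.
\end{theorem}

The case $n=0$ is Muliarchyk's theorem, which our proof does not use. The free product at the bottom cannot be omitted: the cyclic HNN extension $BS(1,2)$ of $\Z$ has just four bi-orders. Direct factors, on the other hand, do no harm.

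\begin{theorem}\label{product}
Let $G$ be as in Theorem \ref{main} and let $H$ be any bi-orderable group. Then $G\times H$ has no isolated bi-order.
\end{theorem}

Recall that a \emph{limit group} is a finitely generated fully residually free group.

\begin{corollary}\label{limit}
If $L$ is a non-cyclic limit group, then $\BO(L)$ is a Cantor set.
\end{corollary}

Let $\mathcal H$ be the smallest class that contains all groups with $\bt=0$ and is closed under forming fundamental groups of finite graphs of groups whose edge groups have $\bt=0$.

\begin{corollary}\label{betti}
If a group $G\in\mathcal H$ has an isolated bi-order, then $\bt(G)=0$.
\end{corollary}

One would like to have Corollary \ref{betti} for every finitely generated group. We have been able neither to prove nor to disprove that statement.

The proof in \cite{Mu} perturbs an action on the line; see \cite{AR} for another construction of such actions. We keep its first step, the reduction to a convex subgroup whose conjugates intersect trivially, and then proceed differently. In Section \ref{sec:walls} an edge of the Bass--Serre tree of $G_0$ is extended to a wall in $G$. The extension depends on a right order. It is reminiscent of the infinite words of \cite{MRS}, and it uses Dubrovin's technique of series over one-sided ordered groups \cite{Dub}. In Section \ref{sec:levels} we show that either the walls change the bi-order through a character, or they split the small convex subgroups as free products. In the second case, Section \ref{sec:new} obtains a new bi-order by retracting repeatedly onto free factors. The main difficulty is to show that this process stops. Section \ref{sec:app} contains the remaining proofs.

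\section{Walls}\label{sec:walls}

From now on $G$ is bi-orderable and built on a free product.

Suppose that an edge group of the $k$-th graph is trivial. Cutting that edge gives $G_k=K*\Z$ or $G_k=K*K'$ with $G_{k-1}\le K$. If $K'=1$, we discard the part of the graph that carries $K'$. In the other cases we begin the chain afresh at $G_k$. We also collapse the edges that do not meet the vertex of $G_{k-1}$, and omit repetitions from the chain.

Thus, for $k\ge1$, the group $G_k$ acts on a tree $T_k$ with non-trivial edge stabilizers. Some vertex $v_k$ has stabilizer $G_{k-1}$, and every edge has an endpoint in $G_kv_k$. A \emph{marker} of an edge is a non-trivial element of its stabilizer. Let $T_0$ be the Bass--Serre tree of $A_1*A_2$, let $e$ be its base edge, and let $v_0$ be the end of $e$ fixed by $A_1$.

Put $S_0=(A_1\cup A_2)\setminus\{1\}$. For $k\ge1$, choose representatives of the finitely many $G_{k-1}$-orbits of edges at $v_k$. Let $S_k$ consist of those $s\in G_k\setminus G_{k-1}$ for which the segment $[v_k,sv_k]$ has no interior vertex in $G_kv_k$, begins with a representative, and ends with the $s$-translate of a representative. The elements of $S_0\cup\dots\cup S_k$ are the \emph{letters} of $G_k$. They form a symmetric generating set.

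A right order on $G$ is identified with its positive cone $P$, so that $a<_Pb$ means $ba^{-1}\in P$. A subset is a \emph{Hahn set} if it contains no infinite increasing sequence. Finite unions and right translates of Hahn sets are Hahn sets. A subgroup $K$ acts on functions on $K$ by $(gf)(w)=f(wg)$. We call $f:K\to\{0,1\}$ \emph{almost invariant} if $gf-f$ has Hahn support for all $g\in K$. It suffices to check this for generators.

If $f$ is almost invariant and $u\ne1$, then the sequence $(wu^m)_{m\in\Z}$ is monotone, and $f$ is eventually constant along it in the increasing direction. Call this constant $f^u(w)$, and put $f[u]=f^u(1)$.

\begin{lemma}\label{limits}
The function $f^u$ is the only $u$-invariant function $K\to\Q$ that differs from $f$ on a Hahn set. Consequently $f^u(w)=f[wuw^{-1}]$ and $f[u^m]=f[u]$ for $m\neq0$. If $u\in P$, then $f(u^mg)\to f[u]$ as $m\to+\infty$, for every $g\in K$.
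\end{lemma}

\begin{proof}
The map $\psi(w)=\min(wu,wu^{-1})$ is increasing, and $\psi(w)<_Pw$. If $f^u(w)\ne f(w)$, then $w=\psi^m(s)$ with $m\ge0$ and $s$ in the support of $uf-f$ or of $u^{-1}f-f$. Any sequence of such pairs $(m,s)$ has a subsequence with $m$ non-decreasing and $s$ non-increasing, and along it $\psi^m(s)$ is non-increasing. So $f^u-f$ has Hahn support.

A non-empty $u$-invariant set is not a Hahn set, which gives uniqueness. Uniqueness gives $gf^u=f^{gug^{-1}}$ and $f^{u^m}=f^u$, and the remaining statements follow.
\end{proof}

By induction on $k$ we define an almost invariant function $f_P:G_k\to\{0,1\}$ for every right order $P$ on $G$. On $G_0$, put $f_P(g)=1$ if $e$ separates $gv_0$ from $v_0$, and $f_P(g)=0$ otherwise. For $s\in S_0$, the support of $sf_P-f_P$ lies in $\{1,s^{-1}\}$.

Once $f_P$ is defined on $G_k$ for all $P$, the \emph{wall with root} $a\in G_k$ is
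\[
f_{P,a}(g)=f_{a^{-1}Pa}(a^{-1}g).
\]
It is almost invariant for $P$, and $f_{hPh^{-1},ha}(hg)=f_{P,a}(g)$. For non-trivial $u,u'\in G_k$ put
\[
W_P(u,u')=\{a: f_{P,a}[u]\ne f_{P,a}[u']\}.
\]
Write $u\sim u'$ if this set is empty for all $P$. This equivalence relation is invariant under conjugation.

A \emph{lattice polynomial} $\lambda$ is an expression formed from finitely many elements of $G$, its constants, by the operations $\min$ and $\max$. Its value for the order $P$ is $\lambda_P$. We obtain $h\lambda$ by multiplying the constants by $h$ on the left. The next lemma is proved within the same induction.

\begin{lemma}\label{leading}
Let $u,u'\in G_k$ be non-trivial and inequivalent. There are a lattice polynomial $\lambda$ and a finite set $\Delta\subset G\setminus\{1\}$ such that, for every $P$, the set $W_P(u,u')$ has least element $\lambda_P$. Moreover, if $D$ is a $P$-convex subgroup disjoint from $\Delta$, then $W_P(u,u')\cap D\lambda_P=\{\lambda_P\}$.
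\end{lemma}

Suppose that $k\geq1$, and that the construction and the lemma are complete for $G_{k-1}$. We claim that
\begin{equation}\label{edge}
\text{if } E\le G_{k-1} \text{ and } \bt(E)=0, \text{ then all non-trivial elements of $E$ are equivalent.}
\end{equation}
Take $P$ bi-invariant, and let $\mathcal D$ be the division closure of $\Q E$ in the Malcev--Neumann ring $\Q((E))$. By the Atiyah conjecture for locally indicable groups \cite{JL} and Hughes' uniqueness theorem \cite{Hu}, we have $\bt(E)=\dim_{\mathcal D}H_1(E;\mathcal D)$.

The map $m\mapsto\sum m(w)w^{-1}$ identifies the module $M$ of rational functions on $G_{k-1}$ having Hahn support with $\Q((G_{k-1}))$. So $M$ is a left $\mathcal D$-vector space, and
\[
H^1(E;M)=\operatorname{Hom}_{\mathcal D}(H_1(E;\mathcal D),M)=0.
\]
Thus each wall differs from an $E$-invariant function on a Hahn set. By Lemma \ref{limits}, $W_P(u,u')$ is empty for all non-trivial $u,u'\in E$. By Lemma \ref{leading}, it is then empty for every right order. This proves \eqref{edge}.

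We can therefore extend $f_P$ to $G_k$ by the rule
\[
f_P(g)=f_P[u],\qquad g\in G_k\setminus G_{k-1},\quad u\text{ a marker of the first edge of }[v_k,gv_k].
\]
Let us check almost invariance. For $s\in G_{k-1}$, the function $sf_P-f_P$ vanishes outside $G_{k-1}$. For $s\in S_k$, let $u$ and $su's^{-1}$ mark the first and last edges of $[v_k,sv_k]$. Then $f_P(ws)-f_P(w)$ equals $f_P^u(w)-f_P(w)$ if $w\in G_{k-1}$, equals $f_P(ws)-f_P^{u'}(ws)$ if $ws\in G_{k-1}$, and is zero otherwise. Lemma \ref{limits} applies.

The walls have two further properties.
\begin{itemize}
\item[(W1)] The wall $f_{P,a}$ is constant on each coset $gG_j$ that does not contain $a$. In particular, for $u,u'\in G_j$ the set $W_P(u,u')$ lies in $G_j$ and is unaffected by later extensions.
\item[(W2)] Let $k\ge1$ and $a\in G_k$. Let $B$ be the component of $T_k\setminus\{av_k\}$ that begins with an edge marked by $t$. For $g\in G_k$ with $gv_k\in B$ we have $f_{P,a}(g)=f_{P,a}[t]$. For $1\ne u\in G_k$ we have $f_{P,a}[u]=f_{P,a}[t]$ if $B$ contains a fixed vertex of $u$ or the axis of $u$.
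\end{itemize}
Only the last statement needs comment. If a non-trivial power of $u$ fixes $av_k$, it marks the edge in question. Otherwise $u^mav_k\in B$ for all $m\ne0$. Similarly, for $k=0$, the value $f_{P,a}[u]$ records the side of $ae$ that contains the fixed vertex or the axis of $u$, unless $ae$ lies on that axis.

\begin{proof}[Proof of Lemma \ref{leading}]
Call a pair \emph{good} if it is equivalent or satisfies the conclusion. Conjugates of good pairs are good. If $W_P(u,u')$ is, for all $P$, the disjoint union of the sets of finitely many fixed good pairs, then $(u,u')$ is good. Indeed, take the minimum of the polynomials, and add the quotients of distinct constants to $\Delta$. We also have:
\begin{itemize}
\item[$(*)$] If $(u',uu'u^{-1})$ is good, so is $(u',u)$. If $u'\sim uu'u^{-1}$, then $u'\sim u$.
\end{itemize}
To see this, put $u'_m=u^mu'u^{-m}$. By Lemma \ref{limits}, $f_{P,a}[u'_m]=f_{P,a}^{u'}(u^m)$ tends to $f_{P,a}[u]$ as $u^m$ increases. This settles the equivalent case. Otherwise let $\lambda$ belong to $(u'_0,u'_1)$. The least element of $W_P(u'_m,u'_{m+1})$ is $(u^m\lambda)_P$. It increases strictly as $u^m$ increases, and so does its $D$-coset if $u\notin D$. Hence the least element of $W_P(u',u)$ is $\lambda_P$ if $u\in P$, and $(u^{-1}\lambda)_P$ if $u\notin P$. So the polynomial $\max(\lambda,u^{-1}\lambda)$ works. For $\Delta$ take $u$ together with the sets belonging to $(u'_0,u'_1)$ and $(u'_{-1},u'_0)$.

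Suppose first that $u,u'$ are both elliptic on $T_k$. For $k=0$, the set $W_P(u,u')$ corresponds to the edges between their fixed vertices, so it is finite and independent of $P$. For $k\ge1$, join fixed vertices of $u$ and $u'$ by a geodesic $q_0,\dots,q_r$. Let $u_i$ mark $[q_{i-1},q_i]$, and put $u_0=u$, $u_{r+1}=u'$. By (W1) and (W2),
\begin{equation}\label{elliptic}
W_P(u,u')=\bigsqcup_{q_i\in G_kv_k}W_P(u_i,u_{i+1}).
\end{equation}
Each pair on the right is conjugate into $G_{k-1}$, so $(u,u')$ is good. By $(*)$, every pair with one elliptic member is then good.

Now let both elements be hyperbolic. If their axes are disjoint, let $t\neq1$ mark an edge of the bridge between them, or fix a vertex of the bridge if $k=0$. By (W2) and its analogue for $k=0$,
\begin{equation}\label{bridge}
W_P(u,u')=W_P(u,t)\sqcup W_P(t,u'),
\end{equation}
so the pair is good. If the axes have bounded intersection, then $u'$ and $u^mu'u^{-m}$ have disjoint axes for large $m$, and we apply $(*)$ to $u^m$.

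Finally, suppose that the axes share a ray. Then some $t=u^{p}u'^{-q}$ with $p,q\ne0$ fixes a ray. If $t=1$, then $u\sim u'$. If $t\ne1$, then $k\geq 1$, and $t$ and $utu^{-1}$ mark a common edge. So $u\sim t$ by \eqref{edge} and $(*)$. Likewise $u'\sim t$.
\end{proof}

This completes the induction. An element $u\in G_k$ is \emph{essential of rank $k$} if it is hyperbolic on $T_k$ and is not equivalent to an element of $G_k$ that is elliptic on $T_k$.

\begin{lemma}\label{essential}
\begin{enumerate}
\item[(a)] Each non-trivial $u\in G_k$ is equivalent to a $G_k$-conjugate of an element of $S_0$ or of an essential element of rank at most $k$.
\item[(b)] If $u$ is essential of rank $k$ and $u\sim u'\in G_k$, then $u^p=u'^q$ for some $p,q\ne0$.
\item[(c)] For fixed $P$, walls with distinct roots give distinct partitions of $G$, and these are nested: one of the four pairs of values is not taken.
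\item[(d)] $G$ has no non-trivial abelian normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k\ge1$. An elliptic element either is conjugate into $G_{k-1}$ or, by \eqref{elliptic} with $r=0$, is equivalent to a marker. Markers are conjugate into $G_{k-1}$, so we can use induction.

(b) The element $u'$ is hyperbolic. If the axes share a ray, use the last paragraph of the preceding proof. If not, then $u'$ and $u^mu'u^{-m}$ are equivalent and have disjoint axes for large $m$. By \eqref{bridge} they are equivalent to an elliptic element, a contradiction.

(c) Translate so that the roots are $1$ and $a$, and let $k$ be least with $a\in G_k$. If $k=0$, the walls are distinct and nested on $G_0$, since they come from edges of a tree with infinite valences. If $k\geq1$, then only the first wall is non-constant on $G_0$. Moreover, each wall is constant on the component in (W2) that contains the vertex of the other, and these two components cover $T_k$. So the walls are nested on $G_k$. The extension rule creates no new pair of values.

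(d) Let $u\neq1$ belong to such a subgroup. By Lemma \ref{limits}, $f_P^u$ is invariant under every conjugate $gug^{-1}$, so it equals $f_P^{gug^{-1}}=gf_P^u$. It is therefore constant, and equals $f_P^t$ for all $t\ne1$. But $f_P[t]$ is $0$ on $A_1\setminus\{1\}$ and $1$ on $A_2\setminus\{1\}$.
\end{proof}

\section{Levels}\label{sec:levels}

This section and the next prove the following statement.

\begin{proposition}\label{prop}
Let $<$ be a bi-order on $G$, and let $C\ne1$ be a convex subgroup whose conjugates intersect trivially. For every finite set $F$ of positive elements there is a bi-order, different from $<$, for which $F$ is positive. It can be chosen to give the same sign as $<$ to every element that lies in no conjugate of $C$.
\end{proposition}

Let $X=G/C$, and call its points \emph{levels}. For distinct cosets, put $gC\prec hC$ if $gCg^{-1}\subsetneq hCh^{-1}$, or if these subgroups are equal and $g<h$. Convex subgroups form a chain, so this is a $G$-invariant total order on $X$. The stabilizer $C_x$ of $x$ increases with $x$, and $\bigcap_xC_x=1$.

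A statement holds \emph{for low $y$} if it holds for all $y$ below some point of $X$. For example, a given non-trivial element moves all low points.

Each level determines a right order
\[
P_x=\{g:g^{-1}x\succ x\}\cup\{g\in C_x:g>1\},\qquad P_{hx}=hP_xh^{-1}.
\]
The \emph{height} of $a$ at level $x$ is $a^{-1}x$. The subgroup $C_x$ is $P_x$-convex. Its right cosets are the sets of constant height, and $P_x$ orders them by height.

Given $y\in X$, the \emph{$y$-wall} with root $a$ is $f_a=f_{P_{ay},a}$, and its \emph{level} is $ay$. Note that $f_{ha}(hg)=f_a(g)$. Put
\[
R(w,w')=\{a:f_a(w)\ne f_a(w')\},\qquad R(w,[u])=\{a:f_a(w)\ne f_a[u]\}.
\]
A set of roots is \emph{descending} if every infinite sequence of distinct elements in it has a subsequence with strictly decreasing levels. Such a set has finitely many roots of each level, and each non-empty set of its levels has a maximum.

A \emph{pattern} is a finite list of labelled syllables. A syllable with label $k$ is either a fixed element of $G_k$, or a power, with variable exponent, of a fixed essential element of rank $k$. Choosing the exponents and multiplying gives a \emph{value} of the pattern. A \emph{tail} of a value is the product of any number of its last syllables.

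\begin{lemma}\label{sigma}
There is a set $\Sigma\ni1$, consisting of the values with non-negative exponents of finitely many patterns with non-increasing labels, which has the following properties for low $y$.
\begin{enumerate}
\item[(a)] $R(1,s)\subset\Sigma\cup s\Sigma$ for every letter $s$.
\item[(b)] $R(1,\sigma)\subset\Sigma$ for every $\sigma\in\Sigma$.
\item[(c)] All the sets $R(w,w')$ are descending.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] Given $x$, we have $\gamma y\preceq x$ for all tails $\gamma$ of these values once $y$ is low enough.
\item[(e)] Given an essential $t$, the set $R(1,[t])$ is descending for low $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $t$ \emph{admissible} if $tx\preceq x$ for arbitrarily low $x$. If $tx\preceq x$, then $t^my\preceq x$ for all $y\preceq x$ and $m\ge0$. We shall only use powers of admissible elements, so (d) will hold automatically.

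We construct $\Sigma_k\subset G_k$ inductively, with labels at most $k$, satisfying (a)--(c) for $G_k$. Take $\Sigma_0=\{1\}$. For $g\in G_j$, let $\Pi(g)$ be the set of prefixes, including $1$ and $g$, of a fixed word for $g$ in the letters of $G_j$. By (a), $R(1,p)\subset\Pi(g)\Sigma_j$ for all $p\in\Pi(g)$.

Suppose that $\Sigma_j$ is constructed and $t$ is essential of rank $j$. Let $a\in R(1,[t])$, and let $\bar t$ be the one of $t^{\pm1}$ that lies in $P_{ay}$. Then $\bar tay\preceq ay$, and $a\in R(\bar t^m,\bar t^{m+1})$ for some $m\ge0$. Thus
\[
a=\bar t^{\,m}b,\qquad b\in R(1,\bar t)\subset\Pi(\bar t)\Sigma_j,\qquad \bar tby\preceq by .
\]
For low $y$, the points $by$ are uniformly low by (d). Hence $\bar t$ is admissible and $\bar tby\prec by$.

Given infinitely many distinct such $a$, pass to a subsequence in which $\bar t$ is fixed, $m$ is constant or strictly increasing, and $b$ is constant or has strictly decreasing level. Then $ay$ strictly decreases. This proves (e) in rank $j$.

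Now let $k\ge1$ and $s\in S_k$. By (W1) and (W2),
\begin{equation}\label{letter}
R(1,s)\subset R(1,[u])\cup sR(1,[u'])\subset G_{k-1}\cup sG_{k-1},
\end{equation}
where $u,u'$ come from a fixed finite set of markers of the representative edges. For each such $u$, Lemma \ref{essential}(a) gives $u\sim gtg^{-1}$ with $g\in G_{k-1}$. Therefore
\[
R(1,[u])\subset R(1,g)\cup gR(1,[t]).
\]
If $t\in S_0$, then $R(1,[t])\subset\{1\}$. Otherwise $t$ is essential of some rank $j<k$.

Let $\Sigma_k$ be the union of $\Sigma_{k-1}$, the sets $\Pi(g)\Sigma_{k-1}$, and the sets
\[
\{g\bar t^{\,m}:m\ge0\}\,\Pi(\bar t)\,\Sigma_j
\]
for essential $t$ and admissible $\bar t\in\{t,t^{-1}\}$. The elements of $\Pi(g)$ get label $k$, and those of $\Pi(\bar t)$ get label $j$. Then (a) and (c) follow from \eqref{letter}. For (b), use $R(1,hh')\subset R(1,h)\cup hR(1,h')$ along the defining product, splitting $\bar t^{\,m}$ into $m$ factors. Finally, put $\Sigma=\Sigma_n$.
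\end{proof}

By (a) and (d), each fixed $g\neq1$ satisfies the following condition for low $y$:
\begin{equation}\label{safe}
g\notin C_x\quad\text{for all }x\in R(1,g)y.
\end{equation}

For low $y$ and $g\in C_x$, consider the finite sum
\[
\chi_x(g)=\sum_{ay=x}\big(f_a(gw)-f_a(w)\big).
\]
The group $C_x$ permutes the roots of level $x$. It follows that the sum is independent of $w$ and that $\chi_x:C_x\to\Z$ is a homomorphism. Also $\chi_{hx}(hgh^{-1})=\chi_x(g)$.

\begin{lemma}\label{linear}
If the homomorphisms $\chi_x$ are non-zero for arbitrarily low $y$, then Proposition \ref{prop} holds.
\end{lemma}

\begin{proof}
Take such a $y$ for which \eqref{safe} holds on $F$, and fix $\epsilon=\pm1$. Call $x$ exceptional for $g$ if $g\in C_x$ and $\chi_x(g)\ne0$. Exceptional levels lie in $R(1,g)y$. If $g$ has any, give it the sign of $\epsilon\chi_x(g)$ at the largest one. Otherwise keep its old sign. The new sign is invariant under conjugation, is reversed by inversion, and is positive on $F$.

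Suppose that $g_1,g_2,g_3$ have positive new sign and $g_1g_2g_3=1$. One of them must have an exceptional level; let $x$ be the largest that occurs. If all three lie in $C_x$, the numbers $\epsilon\chi_x(g_i)$ are non-negative, are not all zero, and have sum zero. This is impossible. Otherwise exactly two of them lie outside $C_x$. These two have no exceptional level, so they are positive for $<$. But their product, in a suitable order, lies in $C_x$, contrary to convexity.

We obtain two different bi-orders, one for each $\epsilon$, and one of them differs from $<$.
\end{proof}

\emph{Until Proposition \ref{prop} is proved, we therefore assume that all $\chi_x$ vanish for low $y$.}

A pattern is \emph{bimodal} if its cyclic sequence of labels has no six terms, in cyclic order, with
\[
k_1<k_2>k_3<k_4>k_5<k_6>k_1.
\]
This property survives deleting a term or repeating a term.

\begin{lemma}\label{loops}
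For each bimodal pattern there is $x_*\in X$ with the following property. Let $g=g_1\cdots g_r$ be a value, written in syllables, with any integer exponents. If $gx=x$ and $(g_1\cdots g_i)^{-1}x\preceq x_*$ for all $i$, then $g=1$.
\end{lemma}

\begin{proof}
We use induction on the number $m$ of power syllables. The case $m=0$ is clear. After rotating the pattern and merging or inserting fixed syllables, we may write
\[
g=u_1^{n_1}h_1\cdots u_m^{n_m}h_m .
\]

\emph{Case 1: $m\le2$.} Write $g=u^it^{-j}h$ and $g'=u^{-i}gu^i=t^{-j}hu^i$, where $u\ne1$, $t$ and $h$ are fixed, and $t=1$ if $m=1$. For $z\in X$, let $E_z$ be the set of pairs $(i,j)$ with $g\ne1$ and $g,g'\in C_z$. If the lemma fails, every $E_z$ is non-empty. These sets are nested and have empty intersection, so each is infinite.

Let $D$ be the largest convex subgroup not containing $u$. It is normalized by $u$. If $u\notin C_z$, then the difference $(p,q)$ of two pairs in $E_z$ satisfies $u^pt^{-q}\in D$. The pairs with this property form a cyclic subgroup of $\Z^2$. Indeed, if $t$ lies in the convex subgroup generated by $u$, they form the kernel of a non-zero homomorphism $\Z^2\to\R$, by H\"older's theorem. Otherwise $(0,0)$ is the only such pair.

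So for low $z$ the sets $E_z$ lie in one progression $(i_0+lp,j_0+lq)$, $l\in\Z$. We may assume that each contains terms with arbitrarily large $l$. The corresponding values $s_l$ of $g$ satisfy
\[
s_{l+1}=u^ps_lh^{-1}t^{-q}h .
\]
By bi-invariance, $(s_l)$ is monotone. By convexity, each $C_z$ contains $s_l$ for all large $l$. Hence
\[
u^ph^{-1}t^{-q}h=(u^ps_lu^{-p})^{-1}s_{l+1}
\]
lies in every $C_z$, and is trivial. This says that $t^{-q}hu^p=h$, so $g'$ is constant on the progression. It is then a non-trivial element of every $C_z$, a contradiction.

For $m\ge3$, read indices cyclically and put $u_i'=h_iu_{i+1}h_i^{-1}$.

\emph{Case 2: $m\geq3$, and $u_i\sim u_i'$ for all $i$.} By bimodality, for some $i$ the label of $h_i$ is at most the larger of the ranks of $u_i$ and $u_{i+1}$. Say that this larger rank $k$ belongs to $u_i$; the other case is symmetric. Lemma \ref{essential}(b) gives $u_i^p=u_i'^q$ with $q>0$. Thus
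\[
u_i^{n_i}h_iu_{i+1}^{n_{i+1}}=u_i^{n'}\,(h_iu_{i+1}^{r}),\qquad 0\le r<q .
\]
Give the factor in parentheses label $k$. We get one of finitely many bimodal patterns with $m-1$ powers. The one new intermediate point is the image of an old one under $h_iu_{i+1}^r$, so induction applies for low $x_*$.

\emph{Case 3: $m\ge3$, and $u_i\not\sim u_i'$ for some $i$.} Put
\[
w_i=u_1^{n_1}h_1\cdots u_i^{n_i},\qquad x_i=w_i^{-1}x,\qquad U_i=w_iu_iw_i^{-1}
\]
for $1\le i\le m$, and put $U_{m+1}=gu_1g^{-1}$. Then
\[
W_{P_x}(U_i,U_{i+1})=w_iW_{P_{x_i}}(u_i,u_i').
\]
By Lemma \ref{leading}, each non-empty set here has a least element $w_i\delta_i$, with $\delta_i$ in a fixed finite set. For low $x_*$, this is the only element of its height $\delta_i^{-1}x_i$ in that set. By (W1), $\delta_i\in G_{\kappa_i}$, where $\kappa_i$ is the largest label of $u_i,h_i,u_{i+1}$.

Let $y$ be the smallest of these heights. It is low when $x_*$ is low. For the $y$-walls we have
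\[
\sum_{i=1}^m\ \sum_{ay=x}\big(f_a[U_{i+1}]-f_a[U_i]\big)=\sum_{ay=x}\big(f_a[gu_1g^{-1}]-f_a[u_1]\big)=\chi_x(g)=0 .
\]
The middle equality holds because $\sum_{ay=x}(f_a[u_1]-f_a(1))$ is a finite sum, by Lemma \ref{sigma}(e), and is unchanged by translation by $g$.

The $i$-th inner sum on the left is $\pm1$ if $\delta_i^{-1}x_i=y$, and is $0$ otherwise. So there are $i<j$ with $\delta_i^{-1}x_i=\delta_j^{-1}x_j$. The two words
\[
u_{i+1}^{n_{i+1}}h_{i+1}\cdots u_j^{n_j}\,(\delta_j\delta_i^{-1}h_i),\qquad
u_{j+1}^{n_{j+1}}h_{j+1}\cdots u_i^{n_i}\,(\delta_i\delta_j^{-1}h_j)
\]
fix $h_i^{-1}x_i$ and $h_j^{-1}x_j$ respectively, and their intermediate points are among the old ones. Give their last syllables the label $\max(\kappa_i,\kappa_j)$. Each new label sequence arises from the old one by deletions and repetitions, so it is bimodal.

Only finitely many patterns occur in this way, each with fewer than $m$ powers. By induction both words are trivial for low $x_*$. This means that $w_i^{-1}w_j=\delta_i\delta_j^{-1}$ and $w_j^{-1}gw_i=\delta_j\delta_i^{-1}$, so $g=1$.
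\end{proof}

\begin{lemma}\label{frames}
The following holds for low $y$. If $w\Sigma\cap w'\Sigma$ contains an element $d$ with $x\preceq dy$, then $w\Sigma\cup w'\Sigma$ contains at most one root of level $x$. In particular, each translate of $\Sigma$ contains at most one root of each level.
\end{lemma}

\begin{proof}
Let $a,b$ be roots of level $x$ in the union. Write $d^{-1}a=\sigma_1^{-1}\sigma_2$ and $b^{-1}d=\sigma_3^{-1}\sigma_4$ with $\sigma_i\in\Sigma$. The labels of $\sigma_1^{-1}\sigma_2$ first increase and then decrease, weakly, and the same is true of $\sigma_3^{-1}\sigma_4$. Hence
\[
d^{-1}ab^{-1}d=\sigma_1^{-1}\sigma_2\sigma_3^{-1}\sigma_4
\]
is a value of one of finitely many bimodal patterns. It fixes $y'=d^{-1}x\preceq y$, and its intermediate points have the form $\gamma y$ or $\gamma y'$ with $\gamma$ a tail. Lemmas \ref{sigma}(d) and \ref{loops} give $a=b$. For the last statement take $w=w'$ and $d=a$.
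\end{proof}

\section{New Orders}\label{sec:new}

Choose $c\in C$ with $c>1$, and non-trivial $\alpha_i\in A_i$ for $i=1,2$. Fix $y$ so low that Lemmas \ref{sigma}(a)--(c) and \ref{frames} apply, all $\chi_x$ vanish, \eqref{safe} holds on $F\cup\{c\}$, and both $\alpha_i$ move $y$. Inverting $\alpha_i$ if necessary, we may assume that $\alpha_iy\prec y$.

The $y$-walls of level $x$ are distinct and nested by Lemma \ref{essential}(c), and only finitely many of them separate any two points. Dunwoody's construction \cite{Dun} therefore gives a tree $\T_x$ whose edges are the roots of level $x$. It comes with a map $\phi_x$ from $G$ to the vertices, such that the edges between $\phi_x(w)$ and $\phi_x(w')$ are the roots of level $x$ in $R(w,w')$. Each $h\in G$ carries $(\T_x,\phi_x)$ to $(\T_{hx},\phi_{hx})$.

Orient the edge $a$ towards the side where $f_a=1$. The group $C_x$ acts freely and transitively on the oriented edges. The quotient is not a loop, because $\chi_x=0$. So the initial and the terminal vertices form two different orbits, and $C_x=L_0*L_1$, where $L_0$ and $L_1$ stabilize the ends of an edge.

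Choose one of the two kinds of vertices, the same for all $x$, and call these vertices \emph{kept}. Let $\pi_x:C_x\to C_x$ be the retraction onto the kept factor that kills the other factor. Another choice of edge changes $\pi_x$ by an inner automorphism of $C_x$.

A level $x$ is \emph{active} for $g$ if $g\in C_x$, the element $g$ fixes no vertex of $\T_x$, and $\pi_x(g)\ne1$. Active levels lie in $R(1,g)y$, so every non-empty set of them has a maximum.

Add a largest level $\infty$ with $C_\infty=G$. For $1\neq g\in C_z$, the \emph{descent} of $(g,z)$ is the following process. If $g$ has an active level below $z$, let $x$ be the largest one, replace $(g,z)$ by $(\pi_x(g),x)$, and repeat. Up to conjugation, the descent is independent of the choices of edges, and $(hgh^{-1},hz)$ has the same descent as $(g,z)$.

\begin{lemma}\label{stops}
Every descent is finite.
\end{lemma}

\begin{proof}
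A \emph{chain} for $(g,z)$ is a sequence $(w_i)_{i\in\Z}$ with $w_{i+m}=gw_i$ for some $m\ge1$, in which the links $(w_i,w_{i+1})$ are $m$-periodically declared to be of one of two kinds:
\begin{itemize}
\item \emph{loose}, which requires $w_i^{-1}w_{i+1}$ to be a letter;
\item \emph{tight}, which requires $w_i\Sigma\cap w_{i+1}\Sigma$ to contain some $d$ with $z\preceq dy$.
\end{itemize}
The \emph{weight} of the chain is $m$ plus the number of loose links in a period. Any word for $g$ gives a chain. If $x\prec z$ is active for $g$, we shall turn a chain for $(g,z)$ into a chain of smaller weight for $(\pi_x(g),x)$.

Let $K_i\subset\T_x$ be the closed edge $a$ if $w_i\Sigma$ contains a root $a$ of level $x$. Otherwise let $K_i$ be the vertex $\phi_x(w_i)$. This is unambiguous by Lemma \ref{frames}.

In the first case we still have $\phi_x(w_i)\in K_i$. Indeed, $R(a,a\alpha_2)=\{a,a\alpha_2\}$ has only one root of level $x$, so $\phi_x(a)$ is an end of $a$. Also $R(w_i,a)\subset w_i\Sigma$ by Lemma \ref{sigma}(b), so no other edge separates $\phi_x(w_i)$ from $\phi_x(a)$.

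For both kinds of link, Lemma \ref{sigma} gives $R(w_i,w_{i+1})\subset w_i\Sigma\cup w_{i+1}\Sigma$. Thus $K_i$ meets $K_{i+1}$. For a tight link, Lemma \ref{frames} shows that $K_i\cup K_{i+1}$ is a single edge or a single vertex.

Let $a_0$ be the edge used to define $\pi_x$, and let $\nu_0$ be its kept end. For a kept vertex $\nu=h\nu_0$, with $h\in C_x$, put
\[
\mu(\nu)=\pi_x(h)h^{-1}\in C_x .
\]
This is well defined, and $\mu(g\nu)=\pi_x(g)\mu(\nu)g^{-1}$. The element $\mu(h\nu_0)$ carries the root $ha_0$ to $\pi_x(h)a_0$. Therefore two edges with a common non-kept end are carried to the same root by the elements $\mu$ of their kept ends.

Retain the indices $i$ for which $K_i$ contains a kept vertex $\nu(i)$, and put $w_i'=\mu(\nu(i))w_i$. There are such indices, since otherwise all $K_i$ would be one vertex, fixed by $g$. We have $w'_{i+m}=\pi_x(g)w'_i$. Let $i<j$ be consecutive retained indices.
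\begin{itemize}
\item If $j=i+1$ and $\nu(i)=\nu(j)$, then both points are moved by the same element of $C_x$. The link keeps its kind, with $x$ in place of $z$.
\item Otherwise $K_i$ and $K_j$ are edges with a common non-kept end. Then $w_i'\Sigma$ and $w_j'\Sigma$ share a root of level $x$, and we declare the link tight.
\end{itemize}
This is a chain for $(\pi_x(g),x)$, and its weight is no larger than before.

Suppose that the weight is unchanged. Then all indices are retained, and $\nu(i)=\nu(i+1)$ for all loose links of the old chain. The same equality holds for its tight links, as we saw above. So $\nu(i)$ is constant and is fixed by $g$. This contradicts the assumption that $x$ is active.
\end{proof}

Call $g\in C_z\setminus\{1\}$ \emph{$z$-positive} if the descent of $(g,z)$ ends with an element that is positive for $<$. Exactly one of $g$ and $g^{-1}$ is $z$-positive. This notion is invariant under conjugation by $C_z$.

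\begin{lemma}\label{cone}
The $\infty$-positive elements form the positive cone of a bi-order. In this bi-order the elements of $F$, and the elements outside $\bigcup_{x\in X}C_x$, keep their signs.
\end{lemma}

\begin{proof}
The elements in the second sentence have no active level; for $F$ this follows from \eqref{safe}. For the first sentence it suffices to exclude triples $g_1,g_2,g_3\in C_z$ with product $1$ that are not all trivial and whose non-trivial members are $z$-positive.

Take such a triple, and such a $z$, with the smallest total number of descent steps. This number is not zero, because $<$ is an order. Let $x\prec z$ be the largest level that is active for some $g_i$.

If the $g_i$ do not all lie in $C_x$, then exactly two lie outside it. They have no active level below $z$, so they are positive for $<$. As in Lemma \ref{linear}, this contradicts the convexity of $C_x$.

So we may apply $\pi_x$ to the triple. If $x$ is active for $g_i$, then $\pi_x(g_i)$ is $x$-positive and has a shorter descent. If $x$ is not active for $g_i$ and $\pi_x(g_i)\ne1$, then $g_i$ fixes a kept vertex. In that case $\pi_x(g_i)$ is conjugate to $g_i$ in $C_x$, so it is $x$-positive with a descent of the same length. The new triple contradicts minimality.
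\end{proof}

The two choices of kept vertices give two bi-orders. The next lemma completes the proof of Proposition \ref{prop}.

\begin{lemma}
These two bi-orders are different.
\end{lemma}

\begin{proof}
Fix $i\in\{1,2\}$. Let $V$ be the set of $w$ such that all roots in $R(\alpha_i,w)$ have level below $y$. Put
\[
I=\{x\in X:x\prec w^{-1}y\text{ for some }w\in V\}.
\]
This is an initial segment of $X$. It contains $y$, because $\alpha_i\in V$. We show that $I=X$ by proving inductively that $I$ is $G_k$-invariant, starting from $G_{-1}=1$.

Let $s\in S_k$. After inverting $s$ we may assume that $sI\subset I$. We have $R(1,s)\subset G_{k-1}\cup sG_{k-1}$, by \eqref{letter} if $k\ge1$ and directly if $k=0$. So $R(1,s)y$ lies in $I$, and it has a maximum unless it is empty. Given $x\in I$, choose $w\in V$ with $w^{-1}y$ above $x$ and above $R(1,s)y$. Then $ws\in V$ and $s^{-1}x\prec(ws)^{-1}y$. Thus $s^{-1}I\subset I$, as required.

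For $i=1,2$ we can therefore pick $w_i$ in the corresponding set $V$ with $w_i^{-1}y$ above the coset $C\in X$. Since $R(\alpha_1,\alpha_2)=\{1,\alpha_2\}$ and $\alpha_2y\prec y$, the only root of level at least $y$ in $R(w_1,w_2)$ is $1$.

Put $c_i=w_icw_i^{-1}$. For $x\succeq y$ we have $c\in C_{w_i^{-1}x}$. So $c_i\in C_x$, and \eqref{safe} shows that $c_i$ fixes $\phi_x(w_i)$. These two vertices coincide for $x\succ y$ and are adjacent for $x=y$.

It follows that, for either choice of kept vertices, the largest active level of $c_1^{-1}c_2$ is $y$. Its image under $\pi_y$ is conjugate to $c$ for one choice and to $c^{-1}$ for the other. Conjugates of $c^{\pm1}$ have no active level, by \eqref{safe}. So $c_1^{-1}c_2$ has opposite signs in the two bi-orders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a finite set $F\neq\emptyset$ of positive elements isolates $<$. Let $C$ be the largest convex subgroup disjoint from $F$. As in \cite{Mu}, the intersection of the conjugates of $C$ is trivial, since reversing the order on this normal convex subgroup leaves $F$ positive.

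If $C=1$, then $\min F$ generates the least non-trivial convex subgroup. This subgroup is normal, and it is abelian by H\"older's theorem, contrary to Lemma \ref{essential}(d). So $C\ne1$, and Proposition \ref{prop} gives a contradiction.
\end{proof}

\section{Direct Products and Limit Groups}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{product}]
Suppose that $F$ isolates a bi-order on $\Gamma=G\times H$. The largest normal convex subgroup that meets $G$ trivially centralizes $G$. It lies in $H$, because $G$ has trivial centre by Lemma \ref{essential}(d). The induced bi-order on the quotient is again isolated. So we may assume that every non-trivial normal convex subgroup of $\Gamma$ meets $G$ non-trivially.

As in the proof of Theorem \ref{main}, there is then a non-trivial convex subgroup whose conjugates intersect trivially. The union of these conjugates meets $G$ non-trivially, so the subgroup itself contains some $g\in G\setminus\{1\}$. Let $C'$ be the convex subgroup generated by $g$. It is normalized by $H$, so its $G$-conjugates intersect trivially, and their union $N$ is normal and convex in $\Gamma$.

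An element of $H$ that lies in one $G$-conjugate of $C'$ lies in all of them. Hence $N\cap H=1$. Therefore $H$ centralizes $N$, and $N\le G\times Z(H)$.

Put $A=Z(H)\otimes\Q$. Extend the order from $G\times Z(H)$ to $G\times A$ by giving each element the sign of its positive powers. This is a bi-order, because in a bi-ordered group $(gh)^m$ lies between $g^mh^m$ and $h^mg^m$. The convex hull $\hat N$ of $N$ consists of the elements that have a positive power in $N$. It meets $A$ trivially, so it projects isomorphically onto a normal subgroup $\bar N$ of $G$.

The group $Q=(G\times A)/\hat N$ is bi-ordered. The quotient of a bi-orderable group by its centre is bi-orderable \cite{KK}, and $Z(Q)/A$ is torsion-free because $A$ is divisible. Thus $G/\bar N=Q/A$ is bi-orderable. So $G$ has a bi-order in which $\bar N$ is convex and carries the order of $\hat N$.

Apply Proposition \ref{prop} to this bi-order, to the projection of the convex hull of $C'$, and to the projection of $F\cap N$. We obtain a different $G$-invariant bi-order on $\hat N$ for which $F\cap N$ is positive. It differs from the old one already on $N$, where it is $\Gamma$-invariant. Substituting it on $N$ gives a new bi-order of $\Gamma$ for which $F$ is positive, a contradiction.
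\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Limit groups are countable and bi-orderable, and the abelian case is in \cite{Si}. So it suffices to show that a non-abelian limit group $L$ is built on a free product.

By Kharlampovich and Myasnikov \cite{KM}, $L$ embeds in a group $\Gamma_j$, where $\Gamma_0$ is free and each $\Gamma_{i+1}$ is an amalgam of $\Gamma_i$ and a finitely generated free abelian group over a centralizer in $\Gamma_i$. We use induction on $j$, the case $j=0$ being clear.

The action of $L$ on a minimal invariant subtree of the Bass--Serre tree of $\Gamma_j$ presents $L$ by a finite graph of groups. Its edge groups are finitely generated and abelian, so its vertex groups are finitely generated. A non-abelian vertex group is conjugate into $\Gamma_{j-1}$, and if there is one we are done by induction. If some edge group is trivial, then $L$ is a non-trivial free product.

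In the remaining case the vertex stabilizers are abelian, and adjacent ones intersect non-trivially. Commutation is transitive on the non-trivial elements of a limit group. So the vertex stabilizers generate a non-trivial abelian normal subgroup, which is impossible in a non-abelian limit group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{betti}]
Let $G\in\mathcal H$ be bi-orderable with $\bt(G)>0$. We show, by induction on its construction, that $G$ is built on a free product. Consider the graph of groups used in the last step. If a vertex group has $\bt>0$, apply induction to it. So suppose that all vertex groups have $\bt=0$, and that $G$ is not itself a non-trivial free product.

As $G$ is not cyclic, we can discard the trivial edges as at the beginning of Section \ref{sec:walls}. All edge groups are then infinite, so their zeroth $L^2$-Betti numbers vanish. The Mayer--Vietoris sequence \cite{Lu} gives
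\[
\bt(G)\le\sum_v\bt(G_v)+\sum_e b_0^{(2)}(G_e)=0,
\]
a contradiction. Theorem \ref{main} now applies.
\end{proof}

\begin{remark}
Every group $G$ in Theorem \ref{main} has $\bt(G)>0$. Otherwise the proof of \eqref{edge}, applied to $E=G$, would give $\alpha_1\sim\alpha_2$. For a general group with $\bt>0$ we have no substitute for the finitely many patterns of Lemma \ref{sigma}, on which the termination of the descent depends.
\end{remark}

\end{document}
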